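# Slowing of a mobile hole by a thermal antiferromagnet: All-time bounds on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold-atom experiments show that a hole released in an antiferromagnet first expands at a speed set by the tunneling $t$ and then slows down. Existing theories of this slowdown rely on approximations, simplified exchange or short simulation times. In this work, we prove it for the $t$–$J$ model with isotropic quantum exchange on the Bethe lattice of coordination four, at every finite nonzero temperature. For $t\gg J$ the hole moves at speed $2.73\,t$ until times of order $1/J$. Its long-time velocity is at most $C\sqrt{tJ}\ln(t/J)$, where $C$ depends only on $T/J$. The proof combines a virial identity with a strictly positive lower bound on the thermal string tension.

## Introduction

A hole moving through an antiferromagnet displaces the spins along its path. The resulting string costs magnetic energy [1,2], while spin exchange can repair it. Ji *et al.* [3] followed this competition in a quantum gas microscope at $T\approx J$. They found that the hole falls behind the $J=0$ Bethe-lattice prediction [4], with fitted late-time velocities of $0.40(10)\,t$ at $t/J=2.18$ and $0.15(17)\,t$ at $t/J=4.30$.

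Their interpretation uses a spinon–holon ansatz [5]. A zero-temperature self-consistent Born approximation has since reproduced the strong-coupling data [6]. Finite-temperature tensor-network simulations reach $J\tau\approx7$ on four-leg cylinders and find a velocity that is not simply proportional to $J$ [7]. Exact solutions exist on the Bethe lattice for Ising exchange in the Néel state [8,9], and at finite temperature for infinite coordination [10]. To our knowledge, no controlled long-time result includes spin flips and thermal fluctuations at finite coordination. Energy conservation alone is not enough: exchange erases strings, and a thermal background can deconfine the hole [11].

In this work, we obtain such a result on the Bethe lattice, treating the Heisenberg spins without approximation.

## A single dopant on the Bethe lattice

We set $\hbar=k_B=1$ and take a finite 4-regular graph $G$. Each site carries a spin $\mathbf s_x$, with an inert dummy spin on the site of the hole. Let $H_J=J\sum_{\langle xy\rangle}\mathbf s_x\cdot\mathbf s_y$, let $W_x$ be $H_J$ without the four bonds at $x$, and let $P_{xy}$ swap two spins. Up to a constant, the one-hole $t$–$J$ Hamiltonian is $H=K+W$ with

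$$K=-t\sum_x\sum_{y\sim x}|y\rangle\langle x|\otimes P_{xy},\qquad W=\sum_x|x\rangle\langle x|\otimes W_x .$$

As in the experiment, the hole is pinned at a site $x$, the spins equilibrate to $e^{-W_x/T}$, and the hole is then released. We average over $x$.

The Bethe lattice is the limit in which the girth of $G$ (its shortest loop) diverges at fixed time $\tau$. We write $\ell(\tau)$ for the mean distance from the release site in this limit, along any convergent sequence of graphs.

## Short-time expansion

The spin background is initially irrelevant.

**Theorem 1.** *If $t\tau\to\infty$ and $J\tau\to0$, then at any temperature*

$$\frac{\ell(\tau)}{t\tau}\to\frac{v_0}{t}=\frac4\pi\left[2\sqrt3-\ln(2+\sqrt3)\right]\approx2.73 .$$

The value of $v_0$ is the known $J=0$ result [4]. To compare with Ref. [3], we project the tree onto the square lattice by a random covering map. Depth $r$ then gives a mean squared displacement $2r-\frac32(1-3^{-r})$. Hence $d_{\rm RMS}^2=2\ell+O(1)$, and the diffusion constant is $v_0/2\approx1.37\,t$.

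## Long-time slowdown

Our main result shows that this regime ends at the exchange time and never returns.

**Theorem 2.** *For every $0<T/J<\infty$ there is a constant $C$, depending only on $T/J$, such that for all $t\ge2J$ and all $\tau\ge0$,*

$$\ell(\tau)\le C\left[t\sqrt{\tau/J}+\sqrt{tJ}\,\ln(t/J)\,\tau\right].$$

*In particular, $\limsup_{\tau\to\infty}\ell(\tau)/\tau\le C\sqrt{tJ}\ln(t/J)$.*

At fixed $T/J$ and $t/J\to\infty$, the mean speed is therefore $2.73\,t$ for $1/t\ll\tau\ll1/J$, and a vanishing fraction of $t$ for all $\tau\gg1/J$. The limits $J\to0$ and $\tau\to\infty$ do not commute. The projected diffusion constant falls below the Mott–Ioffe–Regel value $t$ by an arbitrarily large factor.

## Role of the spin background

Three facts drive the proof, which is given in the Supplemental Material.

First, hopping on a tree is built from an isometry that spreads the hole evenly over the branches ahead [12,13]. A virial identity shows that the hole departs from this even superposition with time-averaged probability $O(J/t)$. It therefore feels a force averaged over many branches.

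Second, the hole can raise the free energy of the spins by only $O(t)$. This cannot bias an average over $3^m$ branches once $m$ is a large multiple of $\ln(t/J)$.

Third, the averaged force is strictly positive. In a homogeneous state it is the string tension $2J(C_2-C_1)$, where $C_r$ is the spin correlation at distance $r$ (cf. Ref. [5]). We prove positivity without assuming a unique phase or decaying correlations.

In this work, we derive the two-stage dynamics observed in Ref. [3] from the microscopic Hamiltonian. The result falls short of a full explanation in three respects:

- It concerns the Bethe lattice, so the loop processes of the square lattice [14] are absent.
- It bounds the velocity by $\sqrt{tJ}\ln(t/J)$, not by the scale $J$ expected for a polaron.
- It excludes $T=0$, and $C$ is not explicit, so it gives no numerical prediction at $t/J\approx2$–$4$.

## Supplemental Material

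We set $J=1$, $\beta=1/T$ and $\gamma=\sqrt3\,t$. Constants $C$ depend only on $\beta$ and on any fixed test operator or function. For operators, $O(\cdot)$ refers to the norm.

### Lifting to the Tree

We let the hole move on the universal covering tree $\mathbb T$ of $G$, while the spins remain on $G$. The Dyson expansions in $K$ of the lifted and original dynamics agree until the order reaches about half the girth. The term of order $k$ has norm at most $(4t\tau)^k/k!$ and moves the hole at most $k$ sites. Both dynamics thus give the same $\ell(\tau)$, and we use the lifted one.

Draw a uniformly random ray from the release site and call its direction "up". Every site $y$ then has one parent $p(y)$ and three children. Define the height by $b(y)=b(p(y))+1$, with $b=0$ at the release site.

The ray shares on average at most $\sum_{i\ge1}\frac14\,3^{1-i}=\frac38$ steps with the path to any given site. Hence

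$$\langle b\rangle\le\ell\le\langle b\rangle+\tfrac34 .$$

Brackets include the averages over release site and ray. We write $\|Y\|_\tau=\langle Y^\dagger Y\rangle^{1/2}$ for the state at time $\tau$.

### Virial Identity and Proof of Theorem 1

Following Refs. [12,13], define

$$S=3^{-1/2}\sum_y|y\rangle\langle p(y)|\otimes P_{y\,p(y)},\qquad Q=1-SS^\dagger .$$

Then $S^\dagger S=1$, $Q$ is a projector, $K=-\gamma(S+S^\dagger)$ and $[b,S]=S$. With $\mathcal J(Y)=i\gamma(Y-Y^\dagger)$, every Hermitian $V$ obeys

$$i[K,V]=\mathcal J([V,S]).\tag{S1}$$

In particular, the velocity is $v=i[H,b]=\mathcal J(S)$.

A hop from $p=p(y)$ to $y$ changes the exchange energy by

$$P_{yp}W_yP_{yp}-W_p=\mathbf s_y\cdot\Big(\sum_{x\sim p,\,x\ne y}\mathbf s_x-\sum_{x\sim y,\,x\neq p}\mathbf s_x\Big).\tag{S2}$$

This has norm at most 2, so $\|[W,S]\|\le2$. Since $[S^\dagger,S]=Q$,

$$\frac{d\langle v\rangle}{d\tau}=2\gamma^2\langle Q\rangle+\langle i[W,v]\rangle,\qquad\|[W,v]\|\le4\gamma .\tag{S3}$$

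Using $\langle v\rangle_0=0$ and $\|v\|\le2\gamma$, we obtain

$$\int_0^\tau\langle Q\rangle\,ds\le\frac{1+2\tau}{\gamma}.\tag{S4}$$

*Proof of Theorem 1.* Because $S^{\dagger k}\to0$ strongly, $K$ is a direct sum of half-line hopping Hamiltonians. On a half-line every wave packet is eventually outgoing. Under $K$ alone, $\langle v\rangle$ therefore tends to $\langle\sqrt{4\gamma^2-K^2}\rangle_0$.

Closed walks on a tree restore all spins. The initial distribution of $K$ is thus the density of states of the tree, and the limit equals

$$\frac2\pi\int_{-2\gamma}^{2\gamma}\frac{12t^2-E^2}{16t^2-E^2}\,dE=v_0 .$$

For the lower bound, expand $e^{iKs}ve^{-iKs}$ in products of $S$ and $S^\dagger$. Duhamel's formula shows that $W$ changes $\langle v\rangle_s$ by at most $C\gamma s\,e^{C\gamma s}$, which is $o(t)$ at fixed $ts$. By Eq. (S3), $\langle v\rangle$ subsequently decreases by at most $4\gamma\tau=o(t)$. Taking $ts$ large gives the bound.

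For the upper bound, $v^2+K^2=2\gamma^2(1+SS^\dagger)\le4\gamma^2$ implies $v\le\sqrt{4\gamma^2-K^2}$. Each moment of $K/\gamma$ changes at a rate $O(1)$, so the distribution of $K/\gamma$ is unchanged as $\tau\to0$. ∎

### Free-Energy Budget

Let $\rho\propto e^{-\beta H_J}$. For a spin state $\omega$, let $D(\omega)\ge0$ be its relative entropy to $\rho$. Up to a constant, $D(\omega)$ is $\beta\omega(H_J)$ minus the entropy of $\omega$.

**Lemma 1.** *At any time, condition on the position of the hole in $G$ and on the first $k+1$ upward steps from it. The conditional spin states $\omega_c$, with probabilities $p_c$, satisfy $\sum_cp_cD(\omega_c)\le C(t+k)$.*

*Proof.* First condition on the position only. The joint state of position and spins evolves by a channel with Kraus operators $\mathcal G(y,x)=\langle y|e^{-iH\tau}|x\rangle$. These are invariant under deck transformations of the cover, and $\sum_{x\in\mathbb T}\mathcal G(y,x)\mathcal G(y,x)^\dagger=1$. The channel is therefore unital and does not lower the entropy.

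Energy conservation and $\|H_J-W_x\|\le3$ show that $\langle H_J\rangle$ rises by at most $2\gamma+6$. The relative entropy of the joint state to (uniform position)$\,\otimes\,\rho$ is initially at most $6\beta$, so it stays below $Ct$. It bounds the mean of $D$ over positions.

The upward steps take at most $4\cdot3^k$ values. Conditioning on them raises the mean of $D$ by at most $\ln(4\cdot3^k)$. ∎

### Concentration of Branch Averages

Define the local tension

$$w_y=\mathbf s_y\cdot\Big(\mathbf s_{p(y)}+\sum_{x\text{ sibling of }y}\mathbf s_x-\sum_{x\text{ child of }y}\mathbf s_x\Big),\qquad\|w_y\|\le2 .$$

Let $\mathcal D_k(x)$ be the $3^k$ descendants of $x$ in generation $k$. For integers $m\ge n$ and girth at least $10m$, set $\varepsilon=3^{-m}$ and

$$f_x=\frac1n\sum_{k=m+1}^{m+n}3^{-k}\sum_{y\in\mathcal D_k(x)}w_y .$$

The terms of $f_x$ touching any one site have total norm $O(\varepsilon)$. Hence $[H_J,f_x]=O(1)$, and

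$$[f_x,f_{x'}],\quad[f_x,[f_{x'},H_J]],\quad[f_x,Y]\ =O(\varepsilon)\tag{S5}$$

for any fixed local $Y$. The same holds with $i[H_J,f_x]$ in place of $f_x$.

For a smooth function $\varphi$ and bounded Hermitian $B$, the Fourier representation of $\varphi$ and Duhamel's formula give

$$\|[Y,\varphi(B)]\|\le C\|[Y,B]\|,\qquad\|[Y,\varphi(B)]-\varphi'(B)[Y,B]\|\le C\|[B,[B,Y]]\| .\tag{S6}$$

The same representation extends Eq. (S5) to smooth functions of the $f_x$.

**Lemma 2.** *Let $B$ be Hermitian with $[B,[B,H_J]]=O(\varepsilon)$, and let $\sqrt\varepsilon\le\eta\le1$. Suppose that $\omega(B)\le\eta+C\varepsilon D(\omega)/\eta$ for all states $\omega$. Then in any state $\omega$,*

$$\mathrm{Prob}(B\ge3\eta)\le C\varepsilon\,[D(\omega)+1]/\eta^2 .$$

*Proof.* Choose smooth $\chi_0,\chi_1$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_1$ rises from 0 at $2\eta$ to 1 at $3\eta$. Measure with the Kraus operators $\chi_i(B)$, obtaining states $\omega_i$ with probabilities $q_i$.

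The mean energy changes by the expectation of $-\frac12\sum_i[\chi_i,[\chi_i,H_J]]=O(\varepsilon/\eta^2)$. The mean entropy drops by at most $\ln2$. Hence $q_1D(\omega_1)\le D(\omega)+C$. Since $\omega_1(B)\ge2\eta$, the hypothesis gives $D(\omega_1)\ge\eta^2/(C\varepsilon)$. This bounds $q_1$, which is at least $\mathrm{Prob}(B\ge3\eta)$. ∎

The hypothesis holds for $B=\pm i[H_J,f_x]$ by passivity [15]. Indeed, $D(e^{-isf_x}\omega\,e^{isf_x})\ge0$ for all real $s$ implies

$$|s|\,|\omega(B)|\le D(\omega)/\beta+Cs^2\varepsilon ,$$

and we take $|s|=\eta/(C\varepsilon)$. Lemma 2 then gives

$$\omega(B^2)\le9\eta^2+C\varepsilon\,[D(\omega)+1]/\eta^2 .\tag{S7}$$

### Positivity of the String Tension

**Lemma 3.** *There is an integer $n=n(\beta)$ such that, for all $m\ge n$, $D(\omega)\le3^m/n$ implies $\omega(f_x)\ge1/n$.*

*Proof.* Otherwise, for every $n$ there are $m\ge n$, $G$, $x$ and $\omega$ with $D(\omega)\le3^m/n$ and $\omega(f_x)<1/n$.

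Choose a uniformly random downward path from $x$, and a random site on it in generations $m+1,\dots,m+n$. Identify the surroundings of this site with $\mathbb T$ at random, so that the path becomes a fixed line $(z_i)$ and the site becomes $z_0$. Averaging $\omega$ over these choices gives local states $\nu_n$ with $\nu_n(w_{z_0})=\omega(f_x)$. Let $\nu$ be a limit point, a state on the spins of $\mathbb T$.

We test $\omega$ by acting simultaneously in the $3^m$ subtrees rooted in $\mathcal D_m(x)$, along an independent random path in each. These operations involve disjoint, non-adjacent sets of spins, so their energy changes add. Let $O$ be a fixed local operator.

*Step 1: $\nu$ is thermal.* In each subtree place one copy of $O$ at a random site of the path, far enough below the root that its support stays inside. Excluding the topmost sites changes averages by $O(1/n)$.

For Hermitian $O$, apply $e^{-i\theta O}$ to every copy. The final $D$ is nonnegative, so letting $n\to\infty$ and then $\theta\to0^\pm$ gives $\nu([H_J,O])=0$.

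For general $O$, run the Lindblad evolution with these copies as jump operators for a time $\theta$. Each copy changes the energy at the rate $\mathrm{Re}\,\omega(O^\dagger[H_J,O])$. By the log-sum inequality, it raises the entropy at a rate of at least $\omega(O^\dagger O)\ln[\omega(O^\dagger O)/\omega(OO^\dagger)]$. This expression is jointly convex in the two expectation values, so it can be averaged over placements. Local expectations move by only $O(\theta)$.

Again the final $D$ is nonnegative. Dividing by $3^m\theta$ and taking the same limits gives

$$\beta\,\nu(O^\dagger[H_J,O])\ge\nu(O^\dagger O)\ln\frac{\nu(O^\dagger O)}{\nu(OO^\dagger)},$$

where the left side is real by stationarity. This inequality characterizes Kubo–Martin–Schwinger (KMS) states at inverse temperature $\beta$ (Ref. [16], Theorem 5.3.15).

*Step 2: $\nu$ is also stationary under a displaced Hamiltonian.* Let $H'$ be $H_J$ with the two side bonds at each $z_i$ reattached to $z_{i+1}$.

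In each subtree, apply $e^{-i\theta O}$, with $O$ Hermitian, at every $r$-th site of the path. The offset is random, and the fixed spacing $r$ is large enough that no bond of $H'$ touches two copies. Then shift the $n$ spins of the path cyclically upward by one site.

Up to end terms, the shift turns $H_J$ into $H'$, and the difference is the sum of $w_y$ along the path. The mean energy change per subtree is therefore at most

$$n\,\omega(f_x)+\frac nr\left[\theta\,\nu_n(i[O,H'])+C\theta^2\right]+C .$$

The operation is unitary, so this is at least $-D(\omega)/(\beta3^m)$. Dividing by $n$ and letting $n\to\infty$ yields $\theta\,\nu(i[O,H'])+C\theta^2\ge0$ for all $\theta$. Thus $\nu([H',O])=0$.

*Step 3: contradiction.* Local operators are analytic for both dynamics (Ref. [16], Theorem 6.2.4), so $\nu$ is invariant under the evolution generated by $H'$.

The $H_J$ evolution is the modular group of the KMS state $\nu$, up to a rescaling of time (Ref. [16], Theorem 5.3.10). The modular group commutes with every state-preserving automorphism. The spin algebra is simple, hence faithfully represented. Therefore $[H',[H_J,O]]=[H_J,[H',O]]$ for all local $O$.

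Take a side neighbor $u$ of $z_0$, another neighbor $y$ of $u$, and $O=s_y^z$. The difference of the two sides is

$$\big[\mathbf s_u\cdot(\mathbf s_{z_1}-\mathbf s_{z_0}),\,[\mathbf s_u\cdot\mathbf s_y,\,s_y^z]\big]\ne0 ,$$

a contradiction. ∎

We fix this $n$. Since $\|f_x\|\le2$, Lemma 3 gives $\omega(1/n-f_x)\le C\varepsilon D(\omega)$ for every state. Lemma 2 with $\eta=1/(6n)$ then yields, for large $m$,

$$\mathrm{Prob}\big(f_x\le\tfrac1{2n}\big)\le C\varepsilon\,[D(\omega)+1].\tag{S8}$$

### Proof of Theorem 2

The trivial bound $\ell\le4t\tau$ covers both $\tau\le1$ and bounded $t$. We therefore take $\tau\ge1$ and $t$ large, and choose

$$m=\lceil10\log_3t\rceil,\qquad L=t\min(\sqrt\tau,\sqrt t).$$

Thus $\varepsilon\le t^{-10}$ and $t\le L\le t^{3/2}$.

*Replacing the force by its average.* We use a martingale decomposition in the manner of Gordin [17]. For an operator $B$ diagonal in the hole position, let $\mathcal PB=S^\dagger BS$, so that $S^\dagger[B,S]=\mathcal PB-B$.

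Let $F=S^\dagger[W,S]$. In Eq. (S2), the spin above $p$ came from $p$ on the previous hop. Hence, for $k\ge1$ and the hole at $x$,

$$\mathcal P^kF=3^{-k-1}\sum_{y\in\mathcal D_{k+1}(x)}w_y .$$

Define

$$A=\frac1n\sum_{j=m}^{m+n-1}\sum_{k=0}^{j-1}\mathcal P^kF,\qquad f=\sum_x|x\rangle\langle x|\otimes f_x .$$

Telescoping gives $S^\dagger[W+A,S]=f$. Therefore

$$[W+A,S]=Sf+R,\qquad R=QR .\tag{S9}$$

Each $\mathcal P^kF$ is an average of local operators, so $A$, $R$ and $[W,A]$ are all $O(m)$.

*A running tension.* The force $f$ need not be constant, so we also average it along the path above the hole. Choose a smooth function $\vartheta\ge1/(4n)$ with $\vartheta(s)=s$ for $s\ge1/(2n)$. Set

$$g_k=\sum_x|x\rangle\langle x|\otimes\vartheta(f_{p^k(x)}),\qquad g=g_0,\qquad\sigma=\frac1L\sum_{k\ge1}\Big(1-\frac1L\Big)^{k-1}g_k .$$

Then $1/(4n)\le\sigma\le C$.

Lemma 1 and Eq. (S8) give $\|g-f\|_s\le C\sqrt{t\varepsilon}$ at every time $s$. Lemma 1 and Eqs. (S5)–(S7), with $\eta=t^{-2}$, give

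$$\|[W,g_k]\|_s\le Ct^{-2}+Ct^2\sqrt{(t+k)\varepsilon}.$$

The weights in $\sigma$ have mean $k=L$. Consequently,

$$\|g-f\|_s\le C/t,\qquad\|[W,\sigma]\|_s\le C/t^2 .\tag{S10}$$

For a child $y$ of $x$ we have $\sigma_y-\sigma_x=(g_x-\sigma_x)/L$, where subscripts denote the hole position. The swap in $S$ changes these operators by $O(\varepsilon)$, so

$$[\sigma,S]=L^{-1}S(g-\sigma)+O(\varepsilon).$$

With Eq. (S5), this gives $[\sigma,S]=O(1/L)$, $[\sigma,[\sigma,S]]=O(1/L^2)$ and $[\sigma,[\sigma,W]]=O(\varepsilon)$. Equation (S6) then implies

$$[\sigma^{-1},S]=O(1/L),\qquad L[\ln\sigma,S]=S(g\sigma^{-1}-1)+O(1/L).\tag{S11}$$

*An almost conserved quantity.* Consider

$$\Phi=(K-A)\sigma^{-1}+L\ln\sigma,\qquad\|\Phi\|\le CL .$$

The first term is essentially the kinetic energy in units of the tension. The second compensates for variations of the tension.

We have $i[H,K-A]=-i[K,W+A]-i[W,A]$. Inserting Eqs. (S1), (S9) and (S11) gives

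$$\begin{aligned}i[H,\Phi]={}&-v+\mathcal J\big(S(g-f)\sigma^{-1}\big)-\mathcal J(R)\sigma^{-1}-i[W,A]\sigma^{-1}\\&+i(K-A)[W,\sigma^{-1}]+iL[W,\ln\sigma]+O(t^2/L).\end{aligned}$$

We bound the expectation of each term after $-v$:

1. The term containing $g-f$ is at most $Ct(\|g-f\|_s+\varepsilon)\le C$, by Eq. (S10).
2. The term containing $R$ is at most $Ctm(\langle Q\rangle^{1/2}+1/L)$, because $R=QR$ and $[Q,\sigma^{-1}]=O(1/L)$.
3. The term containing $[W,A]$ is at most $Cm$.
4. The last two commutator terms are at most $CL(\|[W,\sigma]\|_s+\varepsilon)\le C$, by Eqs. (S6) and (S10).

Finally, Eq. (S4) and the Cauchy–Schwarz inequality give $\int_0^\tau\langle Q\rangle^{1/2}ds\le\tau\sqrt{3/\gamma}$. Integrating over time,

$$\langle b\rangle_\tau=\int_0^\tau\langle v\rangle\,ds\le C\left[L+\frac{t^2\tau}{L}+m\sqrt t\,\tau\right].$$

With our choice of $L$ and $m$, the right side is at most $C[t\sqrt\tau+\sqrt t\,\tau\ln t]$. The constant is the same for all graphs of girth at least $10m$. Using $\ell\le\langle b\rangle+\frac34$ and restoring $J$ completes the proof. ∎

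## References

1. L. N. Bulaevskii, E. L. Nagaev and D. I. Khomskii, Sov. Phys. JETP **27**, 836 (1968).
2. W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).
3. G. Ji *et al.*, Phys. Rev. X **11**, 021022 (2021); arXiv:2006.06672.
4. M. Kanász-Nagy *et al.*, Phys. Rev. B **96**, 014303 (2017).
5. F. Grusdt, A. Bohrdt and E. Demler, Phys. Rev. B **99**, 224422 (2019).
6. K. K. Nielsen, T. Pohl and G. M. Bruun, arXiv:2203.04789.
7. T. Guthardt, M. Scheb, J. von Delft, F. Grusdt and A. Bohrdt, arXiv:2504.07715.
8. D. Golež, J. Bonča, M. Mierzejewski and L. Vidmar, arXiv:1311.5574.
9. K. K. Nielsen, arXiv:2207.01020.
10. D. E. Logan and M. P. H. Stumpf, arXiv:cond-mat/9809150.
11. L. Hahn, A. Bohrdt and F. Grusdt, arXiv:2109.09732.
12. C. Allard and R. Froese, arXiv:math-ph/9807007.
13. V. Georgescu and S. Golénia, J. Funct. Anal. **227**, 389 (2005).
14. S. A. Trugman, Phys. Rev. B **37**, 1597 (1988).
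15. W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).
16. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997).
17. M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).
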